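\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Em}{\mathrm{E}_\mu}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dw}{\operatorname{div}_\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lm}[1]{(\mathbf{L}^-_{#1})}
\newcommand{\Lp}[1]{(\mathbf{L}^+_{#1})}
\renewcommand{\Re}{\operatorname{Re}}

\title[Degenerate Parabolic Riesz Transforms]{Exact Ranges, Endpoints and Weights for Degenerate Parabolic Riesz Transforms}
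\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize all spatial weights for which the Riesz transform of a parabolic operator with complex measurable coefficients and degeneracy $\omega\in A_2(\R^n)$ is bounded on weighted $\LL^p$, $1<p<\infty$. Nothing is assumed about the weight in advance. For the measures $\omega^{p/2}\dd x\dd t$ considered by Baadi, this gives the exact interval of boundedness. The transform is bounded for all coefficients precisely when $2-\frac4{n+4}\le p\le2$ and $\omega\in RH_{p'/2}$. We also settle the weak-type estimates at the lower endpoint. For real coefficients the full transform, half-order time derivative included, satisfies the weak $(1,1)$ bound in this scale if and only if $\omega\in RH_\infty$, and it is always of weak type $(1,1)$ for $\omega\dd x\dd t$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
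\tableofcontents

\section{Introduction}

Let $n\ge1$ and $\omega\in A_2(\R^n)$. On $\R^n\times\R$ we study the operator and the Riesz transform
\[
\HH=\partial_t-\omega^{-1}\operatorname{div}_x(A\nabla_x),\qquad \RR_\HH=\D\HH^{-1/2},\qquad \D=(\nabla_x,D_t^{1/2}),
\]
where the complex matrix $\omega(x)^{-1}A(x,t)$ is measurable, bounded and strictly accretive. Put
\[
\dd\mu_p=\omega^{p/2}\dd x\dd t,\qquad \mu=\mu_2,\qquad \E_\lambda=(1+\lambda^2\HH)^{-1}.
\]
Ataei, Egert and Nystr\"om \cite{AEN} proved that $\RR_\HH$ is bounded on $\LL^2_\mu$. Following Baadi \cite{Baa26}, let $p_-(\HH)$ be the infimum of the $p>1$ for which $(\E_\lambda)_{\lambda>0}$ is uniformly bounded on $\LL^p_{\mu_p}$ and $\mu_{p'}$ is locally finite. Let $q_-(\HH)$ and $q_+(\HH)$ be the infimum and the supremum of the corresponding set for $(\lambda\D\E_\lambda)_{\lambda>0}$. We write $2_\star=2-\frac4{n+4}$.

\begin{thm}\label{thm:main}
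For every $\omega\in A_2(\R^n)$ the following statements are true.
\begin{enumerate}[(1),leftmargin=*]
\item \textbf{Exact interval:} We have $q_-(\HH)=p_-(\HH)<2<q_+(\HH)$. For $1<p<\infty$,
\[
\RR_\HH\text{ is bounded on }\LL^p_{\mu_p}\iff p_-(\HH)<p<q_+(\HH).
\]
\item \textbf{Role of the weight:} For all complex $A$ and all $p\in[2_\star,2]$,
\[
p_-(\HH)<p\iff\omega\in RH_{p'/2}(\R^n).
\]
For real $A$ this holds for all $p\in(1,2]$.
\item \textbf{Endpoints:} Let $1\le p\le2$. The operator $\omega^{1/2}\RR_\HH$ is bounded from $\LL^p_{\mu_p}$ to $\LL^{p,\infty}(\dd x\dd t)$ if and only if its spatial component is. For $p>1$ this happens exactly when $p>p_-(\HH)$. For $p=1$ it happens exactly when
\begin{equation}\label{eq:sup}
\operatorname*{ess\,sup}_\Delta\ \omega|h|^2\le\frac C{|\Delta|}\int_{2\Delta}|h|^2\dd\mu
\end{equation}
for all parabolic cubes $\Delta$ and all solutions of $\HH^\star h=0$ in $2\Delta$. For real $A$, condition \eqref{eq:sup} is equivalent to $\omega\in RH_\infty(\R^n)$.
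\item \textbf{Sharpness for each weight:} For every $p\in(1,\infty)\setminus[2_\star,2]$ there is a complex $A$ such that $\RR_\HH$ is unbounded on $\LL^p_{\mu_p}$.
\end{enumerate}
\end{thm}

This strengthens the main theorem of \cite{Baa26}. That theorem gives boundedness for $p_-(\HH)<p\le2$. It contains the implication $\Leftarrow$ in (2) for $p>2_\star$, with the weaker conclusion $p_-(\HH)\le2_\star$ at $p=2_\star$. For real $A$ it gives the equivalence in (2), and the weak $(1,1)$ bound for the spatial component when $\omega\in RH_\infty$. Two examples show what is gained.
\begin{itemize}[label=$\blacklozenge$,leftmargin=*]
\item Let $\omega=|x|^\beta$ with $-n<\beta\le-\frac{n^2}{n+2}$. Then $p_-(\HH)=\frac{2n}{2n+\beta}$ for every complex $A$, and even the weak-type bound fails at this exponent.
\item Let $\omega=\max(\ln(1/|x|),1)$ and let $A$ be real. Then $p_-(\HH)=1$, but the weak $(1,1)$ bound fails, already for the spatial component.
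\end{itemize}

Theorem~\ref{thm:main} rests on a characterization of all weights. By a \emph{spatial measure} we mean $\dd\nu=w(x)\dd\mu$ with $w:\R^n\to(0,\infty)$ measurable. For locally finite $\nu$ we write
\[
\av{f}_{p,\nu,\Delta}=\Big(\frac1{\nu(\Delta)}\int_\Delta|f|^p\dd\nu\Big)^{1/p},\qquad \av f_{p,\Delta}=\av f_{p,\mu,\Delta}.
\]
Consider the following conditions, with $C$ independent of the parabolic cube $\Delta$, of radius $r$, and of the functions involved:
\begin{align*}
\Lm{p,\nu}&&\av{fh}_{1,\Delta}&\le C\av f_{p,\nu,\Delta}\av h_{2,2\Delta}&&\text{for all $f$, if $\HH^\star h=0$ in $2\Delta$},\\
\Lp{p,\nu}&&\av{|v|+r|\nabla_xv|}_{p,\nu,\Delta}&\le C\av v_{2,2\Delta}&&\text{if $\HH v=0$ in $2\Delta$}.
\end{align*}
The case $h=1$ of the first one is Muckenhoupt's $A_p$ condition relative to $\mu$.

\begin{thm}\label{thm:weights}
Let $1<p<\infty$ and let $\nu$ be any spatial measure. The following are equivalent.
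\begin{enumerate}[(a)]
\item $\RR_\HH$ is bounded on $\LL^p_\nu$.
\item $(\lambda\D\E_\lambda)_{\lambda>0}$ is uniformly bounded on $\LL^p_\nu$.
\item $(\E_\lambda)_{\lambda>0}$ and $(\lambda\nabla_x\E_\lambda)_{\lambda>0}$ are uniformly bounded on $\LL^p_\nu$.
\item $\nu$ is locally finite, and $\Lm{p,\nu}$ and $\Lp{p,\nu}$ hold.
\end{enumerate}
\end{thm}

The choice $\nu=\mu$ is left open in \cite[Section 8]{Baa26} for every $p\neq2$, even for real coefficients. Define $\tilde p_-(\HH)$ and $\tilde q_\pm(\HH)$ by uniform boundedness as above, with $\LL^p_\mu$ in place of $\LL^p_{\mu_p}$.

\begin{thm}\label{thm:ambient}
For the measure $\mu$ the following statements are true.
\begin{enumerate}[(1),leftmargin=*]
\item \textbf{Exact interval:} We have $\tilde q_-(\HH)=\tilde p_-(\HH)<2<\tilde q_+(\HH)$. For $1<p<\infty$, the transform $\RR_\HH$ is bounded on $\LL^p_\mu$ if and only if $\tilde p_-(\HH)<p<\tilde q_+(\HH)$.
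\item \textbf{Role of the weight:} If $\omega(kQ)\le Ck^d\omega(Q)$ for all cubes $Q$ and all $k\ge1$, then $\tilde p_-(\HH)<2-\frac4{d+4}$. One can always take $d=2n$. For real $A$, $\tilde p_-(\HH)=1$.
\item \textbf{Endpoints:} If $\tilde p_-(\HH)>1$, the weak-type bound fails at $\tilde p_-(\HH)$. For real $A$, the full transform $\RR_\HH$ is bounded from $\LL^1_\mu$ to $\LL^{1,\infty}_\mu$.
\item \textbf{Sharpness:} Let $\omega=|x|^\beta$, $0\le\beta<n$, and $d=n+\beta$. If $p\in(1,\infty)\setminus[2-\frac4{d+4},2]$, then $\RR_\HH$ is unbounded on $\LL^p_\mu$ for some $A$. Hence the exponents $p>1$ that work for all $\omega\in A_2$ and all $A$ are exactly those in $[\frac{2n+2}{n+2},2]$.
\end{enumerate}
\end{thm}

Sections~\ref{s2}--\ref{s4} contain the tools. Theorem~\ref{thm:weights} is proved in Sections~\ref{s5} and~\ref{s6}, and the other two theorems in Section~\ref{s7}. Section~\ref{s8} lists what remains open.

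We use no Sobolev or Poincar\'e inequality in $\LL^p_\nu$. Smooth averages of the semigroup $e^{-s\HH}$ are superpositions of solutions modulated in time, so the local conditions apply to them directly. We first estimate a maximal function that measures the oscillation of $\HH^{-1/2}f$. The slowly decaying tails of $D_t^{1/2}$ are then handled by the maximal operator in $t$ alone. In the converse direction the main point is that resolvent bounds force $\log w\in\BMO$.

The closest earlier work, besides \cite{Baa26}, is that of Baadi, Egert and Kosmala \cite{BEK} for $\omega=1$. They prove boundedness on $(p_-(\HH),2]$, the necessity of $p\ge p_-(\HH)$, the relation $p_-(\HH)=q_-(\HH)<2_\star$, and the sharpness of $2_\star$ for $n\ge2$. Higher integrability of the parabolic gradient of solutions is due to \cite{ABES} for $\omega=1$. For elliptic operators see \cite{Aus,AM,CMR}. Characterizing boundedness through reverse H\"older inequalities for solutions, and deducing openness from Gehring's lemma, goes back to Shen \cite{She05}; see \cite{She20} for weighted elliptic $\LL^2$ estimates. Our Calder\'on--Zygmund argument adapts \cite{DM,BK}, and our good-$\lambda$ argument adapts \cite{ACDH,She05,AM}. Singular self-similar solutions for $\omega=1$ were found by Mooney \cite{Moo} for $n\ge2$ and by Auscher, Egert and Kosmala \cite{AEK} for $n=1$. We need a weighted version, which is constructed in Appendix~\ref{app}.

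\subsubsection*{\textbf{Notation}}
\begin{itemize}[label=$\blacklozenge$,leftmargin=*]
\item We write $z=(x,t)$ and $\dist((x,t),(y,s))=\max(|x-y|_\infty,|t-s|^{1/2})$. A \emph{cube} $\Delta=Q\times I$ is a ball for this distance. Its center is $z_\Delta=(x_\Delta,t_\Delta)$, and $k\Delta$ has the same center and $k$ times the radius. Dyadic cubes are the parabolic ones.
\item $\LL^2$, $\|\cdot\|_2$, the inner product $(\cdot,\cdot)$ and the mean $u_\Delta$ always refer to $\mu$. The norm of $\LL^2_\omega(\R^n)$ is $\|\cdot\|_\omega$, and that of $\LL^p_\nu$ is $\|\cdot\|_{p,\nu}$. Boundedness on $\LL^p_\nu$ means an estimate on $\LL^2\cap\LL^p_\nu$.
\item $\nabla=\nabla_x$, $\dw F=\omega^{-1}\operatorname{div}_x(\omega F)$, $a=\omega^{-1}A$ and $\RR_\HH=(\RR_x,\RR_t)$.
\item $M$ is the uncentered maximal operator over cubes for $\mu$, and $M_t$ is the one in the variable $t$.
\end{itemize}

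\section{Preliminaries and basic assumptions}\label{s2}

\subsection{Weight classes}
For $1\le p<\infty$ and a locally finite spatial measure $\dd\nu=w\dd\mu$, we write $\nu\in A_p(\mu)$ if $\av f_{1,\Delta}\lesssim\av f_{p,\nu,\Delta}$ for all $f$ and $\Delta$. With $m=w^{1/p}$, this means $\av m_{p,\Delta}\av{1/m}_{p',\Delta}\lesssim1$. The union of these classes is $A_\infty(\mu)$. As usual, $\omega\in RH_q$ means that the Lebesgue $\LL^q$ averages of $\omega$ on cubes are controlled by its $\LL^1$ averages. We use the following classical facts; see \cite{Ste,ST}.
\begin{enumerate}[(W1),leftmargin=*]
\item $\nu\in A_\infty(\mu)$ if and only if $w\omega\in A_\infty(\R^n)$. In that case $\nu$ is doubling, $\log w\in\BMO(\R^n)$, and $\nu(E)/\nu(\Delta)\lesssim(\mu(E)/\mu(\Delta))^\theta$ for $E\subset\Delta$ and some $\theta>0$. Moreover, the local Fefferman--Stein inequality $\|\one_\Delta(g-g_\Delta)\|_{q,\nu}\lesssim\|M^\#g\|_{q,\nu}$ holds for $1<q<\infty$, where $M^\#g(z)=\sup_{\Delta\ni z}\inf_c\av{g-c}_{1,\Delta}$.
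\item For $p>1$, $M$ is bounded on $\LL^p_\nu$ if $\nu\in A_p(\mu)$, and $M_t$ is bounded on $\LL^p_\nu$ for every spatial measure.
\item (John--Nirenberg) There is $c>0$ such that $\av{e^{|b-b_\Delta|}}_{q,\Delta}^q\lesssim1$ whenever $b=b(x)$ and $q\|b\|_{\BMO}\le c$.
\item (John--Str\"omberg \cite{Str}) Let $b$ be measurable. Suppose there is $K$ such that every cube $Q\subset\R^n$ has a constant $c$ with $|Q\cap\{|b-c|>K\}|\le|Q|/4$. Then $b\in\BMO$.
\item (\cite{FKS}) There is $s_0\in(1,2)$ with $\omega\in A_{s_0}$. For $q\in\{s_0,2\}$ and $Q$ of radius $r$, we have $\inf_c\av{g-c}_{q,\omega,Q}\lesssim r\av{\nabla g}_{q,\omega,Q}$.
\end{enumerate}
If $0<p\le2$, or if $p>2$ and $\omega\in RH_{p/2}$, then $\mu_p\in A_\infty(\mu)$ and
\begin{equation}\label{eq:mup}
\mu_p(\Delta)\simeq\mu(\Delta)^{p/2}|\Delta|^{1-p/2},\qquad
\av f_{p,\mu_p,\Delta}\simeq\Big(\frac{|\Delta|}{\mu(\Delta)}\Big)^{1/2}\av{\omega^{1/2}f}_{p,\mathrm dz,\Delta}.
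\end{equation}
In particular $\av f_{p,\mu_p,\Delta}\lesssim\av f_{2,\Delta}$ for $p\le2$. The condition $\mu_p\in A_p(\mu)$ reads $\av{\omega^{1/2}}_{p,\mathrm dz,\Delta}\av{\omega^{1/2}}_{p',\mathrm dz,\Delta}\lesssim\av\omega_{1,\mathrm dz,\Delta}$. Hence
\begin{equation}\label{eq:RH}
\mu_p\in A_p(\mu)\iff\omega\in RH_{\max(p,p')/2}\qquad(1\le p<\infty).
\end{equation}

\subsection{Parabolic energy space}
Let $\Em=\{u\in\LL^2:\D u\in\LL^2\}$, where $D_t^{1/2}$ has symbol $|\tau|^{1/2}$. We put $D_t^{1/2}1=0$. For $u\in\Em+\C$ and almost every $(x,t)$ with $t\notin\operatorname{supp}u(x,\cdot)$,
\begin{equation}\label{eq:kernel}
D_t^{1/2}u(x,t)=-c_0\int_\R\frac{u(x,s)}{|t-s|^{3/2}}\dd s,
\end{equation}
where $c_0$ is a numerical constant. The difference $u(x,t)-u(x,t')$ is a multiple of the integral of $D_t^{1/2}u(x,s)$ against $|t-s|^{-1/2}-|t'-s|^{-1/2}$. Therefore, outside a null set,
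\begin{equation}\label{eq:time}
|u(x,t)-u(x,t')|\lesssim|t-t'|^{1/2}\big(M_tD_t^{1/2}u(x,t)+M_tD_t^{1/2}u(x,t')\big).
\end{equation}
We use the parabolic version of Calder\'on's maximal function \cite{Cal},
\[
u^\sharp(z)=\sup_{\Delta\ni z}\ r(\Delta)^{-1}\inf_c\av{u-c}_{1,\Delta},
\]
and write $u^\sharp_R$ when the radius $r(\Delta)$ is restricted to $(0,R]$.

\begin{lem}\label{lem:sharp}
Let $u\in\Em$. Then $\|u^\sharp\|_2\lesssim\|\D u\|_2$ and $|\nabla u|\lesssim u^\sharp$ a.e. If $\Delta$ has radius $r$ and $k\ge1$, then $|u-u_\Delta|\lesssim kr(u^\sharp+\inf_\Delta u^\sharp)$ a.e.\ on $k\Delta$.
\end{lem}
\begin{proof}
By (W5) and \eqref{eq:time}, $u^\sharp\lesssim M(|\nabla u|^{s_0})^{1/s_0}+MM_tD_t^{1/2}u$, which gives the first claim. The last one follows by telescoping the means of $u$ from a Lebesgue point to $k\Delta$, and from $\Delta$ to $k\Delta$. Telescoping also gives $|u(x,t)-u(y,t)|\lesssim|x-y|(u^\sharp(x,t)+u^\sharp(y,t))$ outside a null set. By \cite{Haj}, such an inequality with a locally integrable right-hand side implies $|\nabla u|\lesssim u^\sharp$.
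\end{proof}

\subsection{Self-improvement of reverse H\"older inequalities}
The next lemma combines Gehring's lemma for doubling measures \cite{ZG} with the standard lowering of the exponent on the right \cite[Appendix B]{BCF}.

\begin{lem}\label{lem:gehring}
Let $0<\delta<q<\infty$ and $k>1$. Suppose that $F$ is locally in $\LL^q_\mu$ on $2\Delta_0$ and that $\av F_{q,\Delta}\le C\av F_{\delta,k\Delta}$ whenever $k\Delta\subset2\Delta_0$. Then there is $\varepsilon>0$ such that $\av F_{q+\varepsilon,\Delta_0}\lesssim\av F_{\delta',2\Delta_0}$ for each $\delta'>0$. Neither $\varepsilon$ nor the constant depends on $F$ or $\Delta_0$.
\end{lem}

In local estimates of this kind, a covering argument allows any dilation factor larger than $1$ on the right. We use this without comment.

\section{The parabolic operator: the $\LL^2$-theory and local solutions}\label{s3}

\subsection{The operator and its semigroup}
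We assume that $|a|\le\Lambda$ and $\Re(a\xi\cdot\bar\xi)\ge\Lambda^{-1}|\xi|^2$ for all $\xi\in\C^n$. Time reversal turns $\HH^\star$ into an operator of the same kind as $\HH=\partial_t-\dw a\nabla$.

\begin{thm}[\cite{AEN}; see also {\cite[Theorem 3.2]{Baa26}}]
The part of $\HH:\Em\to\Em^\star$ in $\LL^2$ is injective and maximal accretive. Its square root has domain $\Em$, and $\|\HH^{1/2}u\|_2\simeq\|\D u\|_2$.
\end{thm}

Thus $\RR_\HH$ extends from the dense range of $\HH^{1/2}$ to $\LL^2$. A \emph{solution} in an open set is a function $v$ with $v,\nabla v$ locally in $\LL^2$ and $\HH v=0$ in the weak sense. \emph{Adjoint solutions} are defined with $\HH^\star$.

If $u,\nabla u,g,F\in\LL^2$ and $\partial_tu=g+\dw F$, then Plancherel's theorem in $t$ gives $\|D_t^{1/2}u\|_2^2\le\|g\|_2\|u\|_2+\|F\|_2\|\nabla u\|_2$. Put
\[
N_rv=r^{-1}|v|+|\nabla v|+r|\HH v|.
\]
Let $\eta$ be smooth with $|\eta|+r|\nabla\eta|+r^2|\partial_t\eta|\lesssim1$. Since $\partial_t(\eta v)=v\partial_t\eta+\eta\HH v-a\nabla v\cdot\nabla\eta+\dw(\eta a\nabla v)$, we obtain
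\begin{equation}\label{eq:cutoff}
\|(\eta v)^\sharp\|_2\lesssim\|\D(\eta v)\|_2\lesssim\|\one_{\operatorname{supp}\eta}N_rv\|_2 .
\end{equation}

Let $U(t,s)$, $t\ge s$, be the contractive propagator of $\HH$ on $\LL^2_\omega(\R^n)$ given by Lions' theorem. Suppose that $u$ is an energy solution of $\HH u=\dw F$ on $\R^n\times(s,s')$, that $s'-s\lesssim\lambda^2$, and that $\psi=\psi(x)$ satisfies $|\nabla\psi|\lesssim1/\lambda$. Davies' argument (truncate $\psi$, test with $e^{2\psi}u$ and use Gronwall's lemma) gives
\begin{equation}\label{eq:davies}
\sup_{s<t<s'}\|e^\psi u(t)\|_\omega^2+\int_s^{s'}\|e^\psi\nabla u\|_\omega^2\dd t\lesssim\|e^\psi u(s)\|_\omega^2+\int_s^{s'}\|e^\psi F\|_\omega^2\dd t .
\end{equation}
We also have
\[
(e^{-s\HH}f)(t)=U(t,t-s)f(t-s).
\]
Indeed, the right-hand side is a strongly continuous contraction semigroup. By Duhamel's formula and the Plancherel estimate above, its Laplace transform at $\zeta>0$ is the solution in $\Em$ of $(\zeta+\HH)u=f$.

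\subsection{Blocks and truncations}
A \emph{block} at scale $\lambda$ is an operator
\[
\Psi_\lambda=\int_0^\infty\phi(s)e^{-s\lambda^2\HH}\dd s,\qquad\phi\in C_0^\infty(0,\infty).
\]
All estimates for blocks will be uniform for $\phi$ in a bounded subset of $C_0^\infty(0,\infty)$. In a sum of blocks, $\phi$ may change from term to term within such a set. Note that $\lambda^2\HH\Psi_\lambda$ is the block with profile $\phi'$.

Fix a large integer $J$. Let $k_0(s)=(\pi s)^{-1/2}$ for $s>0$, and let $k_1=\chi k_0$. Here $\chi$ is smooth, equals $1$ on $[0,1]$, vanishes on $[4,\infty)$, and is chosen so that $\int s^jk_1\dd s=0$ for $0\le j\le J$. The function $k_0*k_1=1-k_0*((1-\chi)k_0)$ is smooth on $(0,\infty)$ and equals $1$ on $(0,1]$. Put $\varphi=-(k_0*k_1)'$ there. The vanishing moments give $\varphi^{(l)}(s)=O(s^{-J-1-l})$ at infinity and $\int\varphi=1$. Define
\[
K_r=r\int_0^\infty k_1(s)e^{-sr^2\HH}\dd s,\qquad\Phi_r=\int_0^\infty\varphi(s)e^{-sr^2\HH}\dd s .
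\]
The Laplace transforms satisfy $\zeta^{1/2}\hat k_1(\zeta)=1-\hat\varphi(\zeta)$. By the functional calculus \cite[Chapter 3]{Haa}, $K_r$ maps $\LL^2$ into $\Em$, and
\begin{equation}\label{eq:KPhi}
\HH^{1/2}K_r=1-\Phi_r,\qquad K_r\HH^{1/2}u=u-\Phi_ru\quad(u\in\Em).
\end{equation}
As $r\to0$, $\Phi_r\to1$ strongly on $\LL^2$. As $r\to\infty$, $\Phi_r\to0$ strongly, because $\|\Phi_r\HH g\|_2\lesssim r^{-2}\|g\|_2$ and $\HH$ has dense range. A smooth dyadic partition of unity in $s$ gives
\begin{equation}\label{eq:blocks}
K_r=\sum_{j\ge0}2^{-j}r\,\Psi_{2^{-j}r},\qquad\Phi_r=\sum_{j\ge0}4^{-jJ}\Psi_{2^jr},\qquad\E_r=\sum_{j\in\mathbb Z}4^{-|j|}\Psi_{2^jr}.
\end{equation}

\subsection{Local solutions}
Condition \eqref{eq:balance} below is a parabolic form of the balance condition of Chanillo and Wheeden \cite{CW}. The proof of (ii) uses Maz'ya's truncation method.

\begin{lem}\label{lem:local}
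Let $v$ be a solution or an adjoint solution in $2\Delta$, where $\Delta=Q\times I$ has radius $r$.
\begin{enumerate}[(i),leftmargin=*]
\item $\sup_{t\in I}\av{v(t)}_{2,\omega,Q}+r\av{\nabla v}_{2,\Delta}\lesssim\av v_{2,2\Delta}$.
\item Let $q>2$, and let $\sigma$ be a doubling weight on $\R^n$ such that
\begin{equation}\label{eq:balance}
\frac{r_1^2\,\sigma(Q_1)}{\omega(Q_1)^{q/2}}\lesssim\frac{r_2^2\,\sigma(Q_2)}{\omega(Q_2)^{q/2}}
\end{equation}
for concentric cubes $Q_1\subset Q_2$ of radii $r_1,r_2$. Then $\av v_{q,\sigma\mathrm dz,\Delta}\lesssim\av v_{2,2\Delta}$.
\item For every $\delta>0$,
\[
\av v_{2,\Delta}\lesssim\av v_{\delta,2\Delta},\qquad r^{-1}\inf_c\av{v-c}_{2,\Delta}+\av{\nabla v}_{2,\Delta}\lesssim\av{\nabla v}_{\delta,2\Delta}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Caccioppoli's inequality.

For (ii), normalize so that $r=\omega(Q)=\sigma(Q)=1$. It suffices to show, for $g$ supported in $2Q$, that
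\begin{equation}\label{eq:GN}
\int|g|^q\sigma\dd x\lesssim\|g\|_\omega^{q-2}\big(\|g\|_\omega^2+\|\nabla g\|_\omega^2\big).
\end{equation}
One then applies this to a cutoff of $v(t)$, integrates over $I$ and uses (i).

Assume $\|g\|_\omega=1$ and let $g_k=\min((2^{-k}|g|-1)_+,1)$, so that $\int g_k\,\omega\le4^{-k}$. Let $x$ be a Lebesgue point of $g_k$ for $\omega$ with $g_k(x)=1$. Choose $Q_0$ centered at $x$ with $\omega(Q_0)=2\cdot4^{-k}$. Its radius is at most $1$ when $k$ exceeds a fixed constant. Let $Q_j=2^{-j}Q_0$, with radius $r_j$. The mean of $g_k$ on $Q_0$ is at most $1/2$. Reverse doubling, telescoping and (W5) therefore give
\[
\sum_{j\ge0}\big(4^k\omega(Q_j)\big)^{(q-2)/4}\lesssim1\lesssim\sum_{j\ge0}r_j\av{\nabla g_k}_{2,\omega,Q_j}.
\]
Comparing terms and using \eqref{eq:balance} with $r_2=1$, we find $j$ with
\[
\int_{Q_j}|\nabla g_k|^2\omega\gtrsim2^{k(q-2)}r_j^{-2}\omega(Q_j)^{q/2}\gtrsim2^{k(q-2)}\sigma(Q_j).
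\]
Besicovitch's covering theorem now yields $2^{kq}\sigma(\{|g|\ge2^{k+1}\})\lesssim\int_{\{2^k<|g|<2^{k+1}\}}|\nabla g|^2\omega$. Summing in $k$ proves \eqref{eq:GN}.

For (iii), note that $\sigma=\omega$ satisfies \eqref{eq:balance} with $q=2+2/n$, because $\omega(kQ)\lesssim k^{2n}\omega(Q)$. So (ii) and Lemma~\ref{lem:gehring} give the first estimate. Next, let $c(t)$ be the mean of $v(t)$ with respect to $\zeta\omega\dd x$, where $\zeta$ is a bump function adapted to $Q$. The equation gives $|c'(t)|\lesssim r^{-1}\av{\nabla v(t)}_{1,\omega,Q}$. With (W5) we obtain $\inf_c\av{v-c}_{q,\Delta}\lesssim r\av{\nabla v}_{q,\Delta}$ for $q\in\{s_0,2\}$. Applying (i) and the first estimate to $v-c$ gives $\av{\nabla v}_{2,\Delta}\lesssim\av{\nabla v}_{s_0,2\Delta}$. Lemma~\ref{lem:gehring} finishes the proof.
\end{proof}

We now rewrite condition (d) of Theorem~\ref{thm:weights}. Let $1<p<\infty$ and $m=w^{1/p}$. If $\log m\in\BMO$, put $m_\Delta=\exp((\log m)_\Delta)$. By (W3) and H\"older's inequality, for each $q>0$ there is $\delta>0$ with
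\begin{equation}\label{eq:JN}
\av g_{\delta,\Delta}\lesssim\av{(m/m_\Delta)^{\pm1}g}_{q,\Delta}.
\end{equation}
Jensen's inequality gives $\av m_{p,\Delta}\ge m_\Delta$ and $\av{1/m}_{p',\Delta}\ge1/m_\Delta$. So $\nu\in A_p(\mu)$ exactly when both can be reversed up to constants. Since constants are solutions, it follows that (d) holds if and only if $\log m\in\BMO$ and
\begin{equation}\label{eq:N}
\Big\langle\frac{m_\Delta}mh\Big\rangle_{p',\Delta}\lesssim\av h_{2,2\Delta},\qquad
\Big\langle\frac m{m_\Delta}v\Big\rangle_{p,\Delta}\lesssim\av v_{2,2\Delta},\qquad
r\Big\langle\frac m{m_\Delta}\nabla v\Big\rangle_{p,\Delta}\lesssim\av v_{2,2\Delta}
\end{equation}
for all adjoint solutions $h$ and solutions $v$ in $2\Delta$. The first two estimates alone imply $\Lm{p,\nu}$.

\begin{lem}[Openness]\label{lem:open}
Suppose that (d) holds for $(p,\nu)$, and let $b\in\BMO(\R^n)$ be real. Then (d) holds for $(q,e^{\tau b}\nu)$ whenever $(q,\tau)$ is close to $(p,0)$.
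\end{lem}
\begin{proof}
Apply \eqref{eq:N} to $v-c$, and then use Lemma~\ref{lem:local}(iii) and \eqref{eq:JN}. For solutions in $4\Delta$ this gives
\[
\av{m\nabla v}_{p,\Delta}\lesssim m_\Delta\av{\nabla v}_{\delta,4\Delta}\lesssim\av{m\nabla v}_{1,4\Delta}.
\]
The same argument applies to $mv$, and to $h/m$ with exponent $p'$. By Lemma~\ref{lem:gehring}, \eqref{eq:N} holds with exponents $p'+\varepsilon$ and $p+\varepsilon$. The function playing the role of $m$ for $(q,e^{\tau b}\nu)$ is $me^{\tilde b}$, where $\tilde b=(\frac1q-\frac1p)\log w+\frac\tau qb$ has small $\BMO$ norm. Now (W3) and H\"older's inequality give \eqref{eq:N} for the new pair.
\end{proof}

\section{Off-diagonal estimates from the local conditions}\label{s4}

In this section we assume $\Lm{p_0,\nu}$ for some $1\le p_0<\infty$. In particular $\nu\in A_{p_0}(\mu)$. Fix $D$ such that $\rho(k\Delta)\lesssim k^D\rho(\Delta)$ for $k\ge1$ when $\rho$ is $\mu$, $\nu$ or Lebesgue measure, and take $J>D+1$. The operator
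\[
\MM f(z)=\sup_{\Delta\ni z}\av f_{p_0,\nu,\Delta}
\]
is bounded on $\LL^p_\nu$ for $p>p_0$.

\subsection{Estimates for blocks}

\begin{lem}\label{lem:block}
Let $P,P'$ be cubes of radius $\lambda$, let $f\in\LL^2$ be supported in $P$, and put $\beta=\av f_{p_0,\nu,P}$. Then
\begin{equation}\label{eq:B1}
\big\|e^{4\dist(\cdot,z_P)/\lambda}\,\lambda N_\lambda\Psi_\lambda f\big\|_2\lesssim\beta\mu(P)^{1/2}.
\end{equation}
If $\Lp{q,\nu}$ holds for some $q>p_0$, then also
\begin{equation}\label{eq:B2}
\av{|\Psi_\lambda f|+\lambda(\Psi_\lambda f)^\sharp_\lambda}_{q,\nu,P'}\lesssim e^{-\dist(P,P')/\lambda}\beta .
\end{equation}
\end{lem}
\begin{proof}
After cutting $P$ into boundedly many pieces, we may assume that $P=Q\times I$ has radius $\ell\simeq\lambda$ with $100\ell^2\le\lambda^2\min\operatorname{supp}\phi$. Then $\Psi_\lambda f$ vanishes unless $t_P+99\ell^2\le t\le t_P+C\lambda^2$. Put $t_1=t_P+4\ell^2$, and write $\phi(s)=\int\tilde\phi(\tau)e^{i\tau s}\dd\tau$ with $\tilde\phi$ a Schwartz function. For $t\ge t_1$,
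\begin{equation}\label{eq:super}
\Psi_\lambda f(t)=\int_\R\tilde\phi(\tau)e^{i\tau t/\lambda^2}v_\tau(t)\dd\tau,\qquad v_\tau(t)=\lambda^{-2}\int_IU(t,s)e^{-i\tau s/\lambda^2}f(s)\dd s .
\end{equation}
Each $v_\tau$ is a solution for $t>t_1$.

Let $\psi=4|x-x_P|_\infty/\lambda$ and $g\in\LL^2_\omega$. The function $h(s)=U(t_1,s)^\star g$ is an adjoint solution in $2P$. By \eqref{eq:davies} for $\HH^\star$, we have $\av h_{2,2P}\lesssim\omega(Q)^{-1/2}\|e^{-\psi}g\|_\omega$. Hence $\Lm{p_0,\nu}$ gives
\[
\Big|\int v_\tau(t_1)\bar g\,\omega\dd x\Big|\le\lambda^{-2}\mu(P)\av{fh}_{1,P}\lesssim\beta\,\omega(Q)^{1/2}\|e^{-\psi}g\|_\omega .
\]
Thus $\|e^\psi v_\tau(t_1)\|_\omega\lesssim\beta\omega(Q)^{1/2}$. By \eqref{eq:davies}, the $\LL^2$ norm of $e^\psi(|v_\tau|+\lambda|\nabla v_\tau|)$ on any strip $t_1<t<t_1+C\lambda^2$ is $\lesssim\beta\mu(P)^{1/2}$, uniformly in $\tau$. Inserting this in \eqref{eq:super}, for $\phi$ and for $\phi'$, proves \eqref{eq:B1}.

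For \eqref{eq:B2} we may assume $|t_{P'}-t_P|\lesssim\lambda^2$. Let $V_\tau$ be the restriction of $|v_\tau|+\lambda|\nabla v_\tau|$ to $4P'\cap\{t>t_P+90\ell^2\}$. Apply $\Lp{q,\nu}$ on cubes of radius $\ell$ covering this set. With the last bound and doubling, this gives $\av{V_\tau}_{q,\nu,4P'}\lesssim e^{-\dist(P,P')/\lambda}\beta$.

Suppose that $\Delta$ has radius $r\le\ell$ and meets both $P'$ and the support of $\Psi_\lambda f$. Then Lemma~\ref{lem:local}(iii) gives
\[
\frac\lambda r\inf_c\av{e^{i\tau t/\lambda^2}v_\tau-c}_{1,\Delta}\lesssim(1+|\tau|)\av{V_\tau}_{1,2\Delta}.
\]
For $\ell<r\le\lambda$ we simply bound the oscillation of $\Psi_\lambda f$ by $\av{\Psi_\lambda f}_{1,\Delta}$. So on $P'$,
\[
|\Psi_\lambda f|+\lambda(\Psi_\lambda f)^\sharp_\lambda\lesssim\int|\tilde\phi(\tau)|(1+|\tau|)MV_\tau\dd\tau.
\]
Since $\nu\in A_q(\mu)$, (W2) concludes the proof.
\end{proof}

Tile $\R^{n+1}$ by cubes $P$ of radius $\lambda$. By \eqref{eq:B1}, $\Psi_\lambda1:=\sum_P\Psi_\lambda\one_P$ converges locally in $\LL^2$. We claim that it equals $\int\phi$. Let $\zeta_R=\zeta(x/R)$, with $\zeta$ a cutoff equal to $1$ near $0$. Then \eqref{eq:davies}, with $\psi=-|x|/\lambda$ and $F=a\nabla\zeta_R$, shows that $U(t,s)\zeta_R-\zeta_R\to0$ locally in $\LL^2_\omega$ as $R\to\infty$, uniformly for $t-s\lesssim\lambda^2$. This proves the claim, and consequently $\Phi_r1=1$.

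Suppose that $\Lp{q,\nu}$ holds. Summing Lemma~\ref{lem:block} over the tiling, we get for $f\in\LL^2+\C$ that
\begin{equation}\label{eq:B3}
\av{\lambda N_\lambda\Psi_\lambda f}_{2,4P'}+\av{|\Psi_\lambda f|+\lambda(\Psi_\lambda f)^\sharp_\lambda}_{q,\nu,P'}\lesssim\sup_{k\ge1}\frac{\av f_{p_0,\nu,kP'}}k\le\inf_{P'}\MM f .
\end{equation}
Now sum over $P'$ and use $u^\sharp\le u^\sharp_\lambda+\lambda^{-1}Mu$. This gives
\begin{equation}\label{eq:B4}
\|\Psi_\lambda f\|_{p,\nu}+\lambda\|(\Psi_\lambda f)^\sharp\|_{p,\nu}\lesssim\|f\|_{p,\nu}\qquad(p_0<p\le q).
\end{equation}

\subsection{Estimates for $K_r$ and $\Phi_r$}
The next lemma uses only $\Lm{p_0,\nu}$. In it $\rho=\mu$. When $(p_0,\nu)=(1,\mu_1)$ we also allow $\rho=\mu_1$. In both cases,
\begin{equation}\label{eq:rho}
\av g_{1,\rho,\Delta}\lesssim\min\big(\av g_{2,\Delta},\av g_{p_0,\nu,\Delta}\big).
\end{equation}

\begin{lem}\label{lem:mol}
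Let $b\in\LL^2$ be supported in $\Delta=Q\times I$, of radius $r$. Put $\beta=\av b_{p_0,\nu,\Delta}$ and $\Theta=1+\dist(\cdot,z_\Delta)/r$. Then
\begin{enumerate}[(i)]
\item $\|\Theta^J\Phi_rb\|_2+\|e^\Theta\one_{\{x\notin2Q\}}N_rK_rb\|_2\lesssim\beta\mu(\Delta)^{1/2}$,
\item $\int|K_rb|\dd\rho\lesssim r\beta\rho(\Delta)$,
\item $\int_{(8\Delta)^c}|\D K_rb|\dd\rho\lesssim\beta\rho(\Delta)$ and $\int_{(8\Delta)^c}(K_rb)^\sharp\dd\mu\lesssim\beta\mu(\Delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use \eqref{eq:blocks}. By \eqref{eq:B1} with $P=2^j\Delta$, the $j$th term of $\Phi_rb$ contributes at most $C4^{-jJ}2^{jJ}2^{jD/2}\beta\mu(\Delta)^{1/2}$. This is summable.

For $K_r$, let $\lambda=2^{-j}r$ and cut $\Delta$ into $2^{j(n+2)}$ cubes $P$ of radius $\lambda$. Put $\beta_P=\av b_{p_0,\nu,P}\lesssim2^{jD}\beta$. If $x\notin2Q$, then $4\dist(z,z_P)/\lambda\ge\Theta(z)+2^j$. Also $N_r\le2^jN_\lambda$. So the $j$th term contributes at most $C2^{Cj}e^{-2^j}\beta\mu(\Delta)^{1/2}$.

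(ii) By \eqref{eq:B1}, \eqref{eq:rho} and doubling, $\int|\Psi_\lambda(b\one_P)|\dd\rho\lesssim\beta_P\rho(P)$. Applying \eqref{eq:rho} to $g=\sum_P\beta_P\one_P$ gives $\sum_P\beta_P\rho(P)\lesssim\beta\rho(\Delta)$. Multiply by $\lambda$ and sum over $j$.

(iii) Suppose that $g\in\Em$ is supported in a cube $\Delta'$ of radius $r'$. Then
\begin{equation}\label{eq:far}
\int_{(2\Delta')^c}|\D g|\dd\rho\lesssim\frac1{r'}\int|g|\dd\rho,\qquad\int_{(2\Delta')^c}g^\sharp\dd\mu\lesssim\frac1{r'}\int|g|\dd\mu .
\end{equation}
The first bound follows from \eqref{eq:kernel}, because the density of $\rho$ does not depend on $t$. The second follows from $g^\sharp\lesssim(2^kr'\mu(2^k\Delta'))^{-1}\int|g|\dd\mu$ on $2^{k+1}\Delta'\setminus2^k\Delta'$.

The function $K_rb$ vanishes for $|t-t_\Delta|>5r^2$. A smooth dyadic partition of unity in $x$ splits it as $\sum_{j\ge0}g_j$, where $g_j$ is supported in $2^{j+2}\Delta$ and, for $j\ge1$, vanishes for $x$ near $2^jQ$. For $g_0$ use \eqref{eq:far} and (ii). For $j\ge1$, (i) and \eqref{eq:cutoff} give
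\[
r^{-1}\|g_j\|_2+\|\D g_j\|_2+\|g_j^\sharp\|_2\lesssim e^{-2^j}\beta\mu(\Delta)^{1/2}.
\]
Use \eqref{eq:rho} on $2^{j+3}\Delta$ and \eqref{eq:far} on its complement, and sum over $j$.
\end{proof}

\section{Sufficiency: Proof that (d) implies (a), (b) and (c) in Theorem~\ref{thm:weights}}\label{s5}

\subsection{Two decompositions}
We keep the setting of Section~\ref{s4}. For $f=\HH^{1/2}u$ put $Tf=|\D u|+u^\sharp$. By Lemma~\ref{lem:sharp}, $T$ extends to a bounded sublinear operator on $\LL^2$, and $|\RR_\HH f|\le Tf$.

\begin{lem}\label{lem:CZ}
Let $f=g+\sum_ib_i$ in $\LL^2$, where the $b_i$ are supported in disjoint cubes $\Delta_i$ and $\av{b_i}_{p_0,\nu,\Delta_i}\lesssim\alpha$. Then
\[
\mu(\{Tf>\alpha\})\lesssim\alpha^{-2}\|g\|_2^2+\sum_i\mu(\Delta_i).
\]
\end{lem}
\begin{proof}
Moving a tail of the series into $g$, we may assume that the sum is finite. Let $r_i$ be the radius of $\Delta_i$, and let $\Omega=\bigcup\Delta_i$. By \eqref{eq:KPhi},
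\[
f=\Big(g+\sum_i\Phi_{r_i}b_i\Big)+\sum_i\HH^{1/2}K_{r_i}b_i .
\]
For $\|k\|_2=1$, Lemma~\ref{lem:mol}(i) and Kolmogorov's inequality give
\begin{equation}\label{eq:dual}
\sum_i|(\Phi_{r_i}b_i,k)|\lesssim\alpha\sum_i\mu(\Delta_i)\inf_{\Delta_i}M(|k|^2)^{1/2}\le\alpha\int_\Omega M(|k|^2)^{1/2}\dd\mu\lesssim\alpha\mu(\Omega)^{1/2}.
\end{equation}
So the $\LL^2$ bound for $T$ handles the first part of $f$. For the second part, remove $\bigcup8\Delta_i$ and use Lemma~\ref{lem:mol}(iii) with Chebyshev's inequality.
\end{proof}

\begin{lem}\label{lem:dec}
Assume also $\Lp{q,\nu}$ with $q>p_0$. Let $u\in\Em$ and $f=\HH^{1/2}u$. Let $\Delta$ have radius $r$, and put $\beta=\inf_\Delta\MM f$ and $\gamma=\inf_\Delta\MM u^\sharp$. Then $u-u_\Delta=u_0+u_1+u_2$, where $u_0\in\Em$ and
\begin{enumerate}[(i)]
\item $\int|u_0|\dd\mu\lesssim r\beta\mu(\Delta)$, and $\mu(\Delta\cap\{|\D u_0|+u_0^\sharp>\alpha\})\lesssim\alpha^{-1}\beta\mu(\Delta)$ for all $\alpha>0$,
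\item $\av{N_ru_1}_{2,4\Delta}\lesssim\beta$,
\item $\av{N_ru_2}_{2,4\Delta}+\av{(u_2)^\sharp_r}_{q,\nu,\Delta}\lesssim\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f_0=f\one_{16\Delta}$. In view of \eqref{eq:KPhi} and $\Phi_r1=1$, we take
\[
u_0=K_rf_0,\qquad u_1=K_r(f-f_0),\qquad u_2=\Phi_r(u-u_\Delta).
\]

(i) Cut $16\Delta$ into cubes of radius $r$. Lemma~\ref{lem:mol} gives the first bound, and also $\|\Phi_rf_0\|_2^2\lesssim\beta^2\mu(\Delta)$. For the second bound we may assume $\alpha\ge C\beta$ with $C$ large. The maximal dyadic cubes $\Delta_i$ with $\av{f_0}_{p_0,\nu,\Delta_i}>\alpha$ then have radius at most $r$. Their union $\Omega$ lies in $18\Delta$ and satisfies $\nu(\Omega)\lesssim(\beta/\alpha)^{p_0}\nu(\Delta)$. The $A_{p_0}(\mu)$ condition gives $\mu(\Omega)\lesssim(\beta/\alpha)\mu(\Delta)$.

Off $\Omega$ we have $|f_0|\le\alpha$ a.e., so $\|f_0\one_{\Omega^c}\|_2^2\lesssim\alpha\beta\mu(\Delta)$. Now apply Lemma~\ref{lem:CZ} to $\HH^{1/2}u_0=f_0-\Phi_rf_0$, with $b_i=f_0\one_{\Delta_i}$ and $g=f_0\one_{\Omega^c}-\Phi_rf_0$.

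(ii) Tile $\R^{n+1}$ by cubes $P$ of radius $r$. The function $K_r((f-f_0)\one_P)$ vanishes on $4\Delta$ unless $|t_P-t_\Delta|\le21r^2$ and $|x_P-x_\Delta|_\infty\ge15r$. Sum Lemma~\ref{lem:mol}(i) over these $P$.

(iii) By Lemma~\ref{lem:sharp}, $\av{u-u_\Delta}_{p_0,\nu,k\Delta}\lesssim kr\gamma$ for $k\ge1$. Apply \eqref{eq:B3} to $u-u_\Delta$ with $\lambda=2^jr$ and $P'=2^j\Delta$. The supremum there is $\lesssim\lambda\gamma$. Passing from $P'$ to $\Delta$ and from $N_\lambda$ to $N_r$ costs at most $C2^{j(D+1)}$. The factor $4^{-jJ}$ in \eqref{eq:blocks} makes the sum converge.
\end{proof}

\subsection{The strong-type bounds}
Assume (d). By Lemma~\ref{lem:open}, $\Lm{p_0,\nu}$ and $\Lp{q,\nu}$ hold for some $1<p_0<p<q$. In Steps 1 and 2, we take $u\in\Em$ such that $u^\sharp$ and $f=\HH^{1/2}u$ belong to $\LL^p_\nu$. Given a cube $\Delta$, we let $\eta=\eta_1(x)\eta_2(t)$ be a smooth cutoff that equals $1$ on $3\Delta$ and is supported in $4\Delta$.

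\medskip\noindent\textbf{Step 1:} \emph{$\|u^\sharp\|_{p,\nu}\lesssim\|f\|_{p,\nu}$.}
The set $\Omega_\alpha=\{\MM u^\sharp>\alpha\}$ is open and has finite $\nu$-measure. It contains $\{u^\sharp>\alpha\}$ up to a null set. We claim that, for large $L$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:good}
\nu(\{u^\sharp>L\alpha,\ \MM f\le\varepsilon\alpha\})\le C(L^{-q}+\varepsilon^\theta)\,\nu(\Omega_\alpha).
\end{equation}
It suffices to prove this on each maximal dyadic cube $P\subset\Omega_\alpha$ that meets $\{\MM f\le\varepsilon\alpha\}$. Apply Lemma~\ref{lem:dec} to $\Delta=4P$. This cube contains the parent of $P$, so $\gamma\le\alpha$, and $\beta\le\varepsilon\alpha$.

If a cube of radius larger than $r$ meets $\Delta$, its triple contains $\Delta$. Its contribution to $u^\sharp$ is therefore $\lesssim\inf_\Delta u^\sharp\le\gamma$. Hence, on $\Delta$,
\[
u^\sharp\le C\alpha+u_0^\sharp+(\eta u_1)^\sharp+(u_2)^\sharp_r .
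\]
By Lemma~\ref{lem:dec}(i), (ii) and \eqref{eq:cutoff}, the part of $\Delta$ where $u_0^\sharp+(\eta u_1)^\sharp>\alpha$ has $\mu$-measure $\lesssim\varepsilon\mu(\Delta)$. By (W1), its $\nu$-measure is $\lesssim\varepsilon^\theta\nu(P)$. By Lemma~\ref{lem:dec}(iii), the part where $(u_2)^\sharp_r>L\alpha/2$ has $\nu$-measure $\lesssim L^{-q}\nu(P)$. This proves \eqref{eq:good}.

Integrating against $\alpha^{p-1}\dd\alpha$, we find
\[
L^{-p}\|u^\sharp\|_{p,\nu}^p\le C(L^{-q}+\varepsilon^\theta)\|u^\sharp\|_{p,\nu}^p+C\varepsilon^{-p}\|f\|_{p,\nu}^p .
\]
Choose $L$ large, then $\varepsilon$ small, and absorb the first term. By Lemma~\ref{lem:sharp}, we also get $\|\nabla u\|_{p,\nu}\lesssim\|f\|_{p,\nu}$.

\medskip\noindent\textbf{Step 2:} \emph{$\|D_t^{1/2}u\|_{p,\nu}\lesssim\|f\|_{p,\nu}$.}
We show that, for every cube $\Delta=Q\times I$,
\begin{equation}\label{eq:osc}
\inf_c\av{D_t^{1/2}u-c}_{1/2,\Delta}\lesssim\beta+\gamma+\av{M_tu^\sharp}_{1,\Delta}.
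\end{equation}
Write
\[
u-u_\Delta=u_0+\eta(u_1+u_2)-(1-\eta)u_0+(1-\eta)(u-u_\Delta)
\]
and apply $D_t^{1/2}$. The first term contributes $\lesssim\beta$, by Lemma~\ref{lem:dec}(i) and Kolmogorov's inequality. The second contributes $\lesssim\beta+\gamma$, by \eqref{eq:cutoff}. By \eqref{eq:kernel}, the third is bounded on $\Delta$ by $Cr^{-3}\int|u_0(x,s)|\dd s$, whose mean is $\lesssim\beta$.

For the fourth term let $I_l=I+2lr^2$, $\Delta_l=Q\times I_l$ and $\gamma_l=\av{u^\sharp}_{1,\Delta_l}$, for $l\in\mathbb Z$. Put $\tilde u(s)=u_{\Delta_l}$ for $s\in I_l$. By the definition of $u^\sharp$,
\[
\av{u-\tilde u}_{1,\Delta_l}\lesssim r\gamma_l,\qquad|u_{\Delta_l}-u_\Delta|\lesssim r\sum_{|i|\le|l|}\gamma_i .
\]
Choose $c=-c_0\int(1-\eta_2(s))(\tilde u(s)-u_\Delta)|t_\Delta-s|^{-3/2}\dd s$. The integral converges because $\tilde u$ is bounded. In \eqref{eq:kernel}, first replace $u$ by $\tilde u$, and then replace $t$ by $t_\Delta$. This gives
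\begin{align*}
\av{D_t^{1/2}((1-\eta)(u-u_\Delta))-c}_{1,\Delta}&\lesssim\sum_{l\ne0}\Big(|l|^{-3/2}\gamma_l+|l|^{-5/2}\sum_{|i|\le|l|}\gamma_i\Big)\\
&\lesssim\sum_l(1+|l|)^{-3/2}\gamma_l\lesssim\av{M_tu^\sharp}_{1,\Delta},
\end{align*}
and \eqref{eq:osc} follows.

Thus $g=|D_t^{1/2}u|^{1/2}$ satisfies $(M^\#g)^2\lesssim\MM f+\MM u^\sharp+MM_tu^\sharp$. Since $g\in\LL^4_\mu$, its means tend to $0$ on cubes exhausting $\R^{n+1}$. The Fefferman--Stein inequality in $\LL^{2p}_\nu$, together with (W2) and Step 1, gives the claim.

\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}
By \eqref{eq:blocks} and \eqref{eq:B4}, $\Phi_r$ and $\E_r$ are uniformly bounded on $\LL^p_\nu$. Let $f\in\LL^2\cap\LL^p_\nu$ and $u=(K_R-K_{1/R})f$. For fixed $R$ the operator $K_R-K_{1/R}$ is a block, so $u^\sharp\in\LL^p_\nu$ by \eqref{eq:B4}. Since $\HH^{1/2}u=(\Phi_{1/R}-\Phi_R)f$, Steps 1 and 2 give
\[
\|\RR_\HH(\Phi_{1/R}-\Phi_R)f\|_{p,\nu}\lesssim\|f\|_{p,\nu}
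\]
uniformly in $R$. As $R\to\infty$, convergence in $\LL^2$ and Fatou's lemma prove (a).

Finally,
\[
\lambda\D\E_\lambda=\RR_\HH\,\lambda\HH^{1/2}\E_\lambda=\frac2\pi\RR_\HH\int_0^\infty\lambda\HH\E_\tau\E_\lambda\dd\tau,
\]
and the integrand has norm $\lesssim\lambda\min(\tau^{-2},\lambda^{-2})$ on $\LL^p_\nu$. This proves (b) and (c).\qed

\section{Necessity: Proof that each of (a), (b), (c) implies (d) in Theorem~\ref{thm:weights}}\label{s6}

\subsection{Reduction to the Cauchy problem}
Let $I$ be a bounded interval and $S=\R^n\times I$. For $f\in\LL^2$ supported in $S$, put
\[
Gf(t)=\int_{-\infty}^tU(t,s)f(s)\dd s,\qquad G_{1/2}f(t)=\int_{-\infty}^tk_0(t-s)U(t,s)f(s)\dd s .
\]
Then
\begin{equation}\label{eq:conj}
\lambda^2\E_\lambda f=e^{-t/\lambda^2}G(e^{t/\lambda^2}f),\qquad\one_SGf=\one_SG_{1/2}(\one_SG_{1/2}f).
\end{equation}
We claim that each of (a), (b), (c) implies
\begin{equation}\label{eq:strip}
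\|\one_SGf\|_{p,\nu}\lesssim|I|\,\|f\|_{p,\nu},\qquad\|\one_S\nabla Gf\|_{p,\nu}\lesssim|I|^{1/2}\|f\|_{p,\nu}.
\end{equation}

For (c), this is \eqref{eq:conj} with $\lambda^2=|I|$. Note that the first bound only needs the family $(\E_\lambda)$.

For (b), observe that $\E_\lambda f$ vanishes before $I$. So \eqref{eq:time}, averaged over $t'\in I-|I|$, gives $\|\one_S\E_\lambda f\|_{p,\nu}\lesssim|I|^{1/2}\|D_t^{1/2}\E_\lambda f\|_{p,\nu}$. We then conclude as for (c).

For (a), note that $K_Rf=G_{1/2}f$ for $t<\sup I$ once $R^2\ge|I|$, and that $\D K_Rf=\RR_\HH(1-\Phi_R)f\to\RR_\HH f$ in $\LL^2$. Passing to the limit, also in \eqref{eq:time}, we obtain on $S$
\begin{equation}\label{eq:half}
\nabla G_{1/2}f=\RR_xf,\qquad|G_{1/2}f|\lesssim|I|^{1/2}M_tM_t\RR_tf .
\end{equation}
The second identity in \eqref{eq:conj} now gives \eqref{eq:strip}.

\subsection{The logarithm of the weight is in $\BMO$}
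The next proof combines a quantitative form of Ouhabaz's invariance argument \cite{Ouh} with De Giorgi's observation that a function of finite energy cannot jump.

\begin{lem}\label{lem:BMO}
The first bound in \eqref{eq:strip} implies $\log w\in\BMO(\R^n)$.
\end{lem}
\begin{proof}
Fix $\Delta=Q\times I$ of radius $r$, and a cutoff $0\le\eta\le1$ that equals $1$ on $\Delta$ and is supported in $2\Delta$. For measurable $F\subset\R^n$ and small $\varepsilon>0$, put $g=\eta\one_F$, $\lambda=\varepsilon r$ and $v=\E_\lambda g$. We first show that $\varepsilon$ can be fixed, independently of $\Delta$ and $F$, so that
\begin{equation}\label{eq:jump}
|(v,\eta\one_{F^c})|\le\varepsilon^2\mu(\Delta)\quad\Longrightarrow\quad\min(|Q\cap F|,|Q\setminus F|)\le|Q|/8 .
\end{equation}
Since $\HH v=\lambda^{-2}(g-v)$, we have
\[
(\HH v,v)+\lambda^{-2}\|g-v\|_2^2=(\HH v,g)=(\HH v,\eta)+\lambda^{-2}(v,\eta\one_{F^c}).
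\]
Also $|(\HH v,\eta)|\lesssim r^{-1}\mu(\Delta)^{1/2}\|\nabla v\|_2+r^{-2}\mu(\Delta)$. Take real parts. Under the hypothesis of \eqref{eq:jump} we get
\[
r^2\|\nabla v\|_2^2+\varepsilon^{-2}\|g-v\|_2^2\lesssim\mu(\Delta).
\]
So $Z=\Delta\cap\{|v-\one_F|\ge1/3\}$ has measure $\mu(Z)\lesssim\varepsilon^2\mu(\Delta)$. Let $\tilde v=\min((3\Re v-1)_+,1)$. On $\Delta\setminus Z$ we have $\tilde v=\one_F$ and $\nabla\tilde v=0$ a.e. Apply (W5) at each time, and then H\"older's inequality:
\[
\frac{\min(\omega(Q\cap F),\omega(Q\setminus F))}{\omega(Q)}\lesssim\varepsilon^2+r\av{\one_Z\nabla v}_{s_0,\Delta}\lesssim\varepsilon^2+\varepsilon^{2/s_0-1}.
\]
As $\omega\in A_2$, this proves \eqref{eq:jump} for small $\varepsilon$.

Let $b=\log m$, where $m=w^{1/p}$. Let $c$ be a median of $b$ on $Q$ for Lebesgue measure, and let $N$ be a large integer. For one of the levels $\ell=c+iN$, $0\le i<N$, we have
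\[
\omega(2Q\cap\{\ell<b\le\ell+N\})\le\omega(2Q)/N.
\]
Take $F=\{b\le\ell\}$. On $\{\ell<b\le\ell+N\}$ we use the $\LL^2$ bound for $\E_\lambda$. On $\{b>\ell+N\}$ we use \eqref{eq:conj} and \eqref{eq:strip}, which give $\|\one_{2\Delta}mv\|_{p,\mu}\le C_\varepsilon\|mg\|_{p,\mu}\le C_\varepsilon e^\ell\mu(2\Delta)^{1/p}$. Altogether,
\[
|(v,\eta\one_{F^c})|\le(N^{-1/2}+C_\varepsilon e^{-N})\,\mu(2\Delta).
\]
For $N$ large, independently of $Q$, \eqref{eq:jump} applies. Since $|Q\cap F|\ge|Q|/2$, we obtain $|Q\cap\{b>c+N^2\}|\le|Q|/8$.

For the levels $\ell=c-iN$, $1\le i\le N$, we have $|Q\setminus F|\ge|Q|/2$ instead. The same argument gives $|Q\cap\{b<c-N^2\}|\le|Q|/8$. Now (W4) applies.
\end{proof}

\subsection{From global to local estimates}

\begin{lem}\label{lem:green}
Let $f,F\in\LL^2$ be supported in $\Delta$, of radius $r$. Suppose that $v,\nabla v\in\LL^2(8\Delta)$, and that $\HH v=f-\dw F$ and $\HH^\star h=0$ in $8\Delta$. Then, for every $\delta>0$,
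\[
|(f,h)+(F,\nabla h)|\lesssim r^{-2}\mu(\Delta)\av v_{\delta,8\Delta}\av h_{2,8\Delta}.
\]
The same holds with $\HH$ and $\HH^\star$ exchanged. In the first case, if $v=0$ for $t<t_\Delta-r^2$, then $\av v_{\delta,8\Delta}$ may be replaced by $r\av{\nabla v}_{\delta,8\Delta}$.
\end{lem}
\begin{proof}
Let $\eta$ be a cutoff that equals $1$ on $3\Delta$ and is supported in $4\Delta$. Test the two equations with $\eta h$ and $\eta v$, and use Lions' integration by parts formula:
\[
(f,h)+(F,\nabla h)=\int\big(\bar h\,a\nabla v\cdot\nabla\eta-v\,a\nabla\eta\cdot\nabla\bar h-v\bar h\,\partial_t\eta\big)\dd\mu .
\]
Cover the shell $\overline{4\Delta}\setminus3\Delta$ by a fixed pattern of cubes of radius $r/2$ centered in it. On their doubles $v$ is a solution. Parts (i) and (iii) of Lemma~\ref{lem:local} give the estimate.

For the last claim, Lemma~\ref{lem:local}(iii) bounds the $\LL^2$ oscillation of $v$ and the $\LL^2$ average of $r\nabla v$ on each of these cubes by $Cr\av{\nabla v}_{\delta,8\Delta}$. The shell is connected, and $v=0$ on a cube at its bottom. Following chains of overlapping cubes therefore bounds $v$ itself.
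\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:weights}]
Assume \eqref{eq:strip}. By Lemma~\ref{lem:BMO}, $\log m\in\BMO$. Let $f\in\LL^2$ be supported in $\Delta$. By \eqref{eq:JN} and the first bound in \eqref{eq:strip},
\[
\av{Gf}_{\delta,8\Delta}\lesssim r^2\av{(m/m_\Delta)f}_{p,\Delta}.
\]
Lemma~\ref{lem:green} with $v=Gf$, followed by duality in $f$, gives the first estimate in \eqref{eq:N}.

Next let $k$ be the energy solution of $\HH^\star k=f-\dw F$ that vanishes after $\Delta$, where $f,F\in\LL^2$ are supported in $\Delta$. It satisfies $(g,k)=(Gg,f)+(\nabla Gg,F)$. So \eqref{eq:strip}, duality and \eqref{eq:JN} give
\[
\av k_{\delta,8\Delta}\lesssim r^2\av{(m_\Delta/m)f}_{p',\Delta}+r\av{(m_\Delta/m)F}_{p',\Delta}.
\]
Apply Lemma~\ref{lem:green} with $\HH$ and $\HH^\star$ exchanged. The choice $F=0$ gives the second estimate in \eqref{eq:N}, and the choice $f=0$ gives the third. This is (d).
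\end{proof}

The first two estimates in \eqref{eq:N} used only the first bound in \eqref{eq:strip}. Hence we have also proved that
\begin{equation}\label{eq:res}
(\E_\lambda)_{\lambda>0}\text{ uniformly bounded on }\LL^p_\nu\quad\Longrightarrow\quad\Lm{p,\nu}.
\end{equation}

\section{Ranges and endpoints: Proof of Theorems~\ref{thm:main} and~\ref{thm:ambient}}\label{s7}

We begin with two observations. First, for $p\le2$ and $\nu\in\{\mu_p,\mu\}$, condition $\Lp{p,\nu}$ always holds, by \eqref{eq:mup} and Lemma~\ref{lem:local}(i). So Theorem~\ref{thm:weights} and \eqref{eq:res} give, for $1<p\le2$ and these $\nu$,
\begin{equation}\label{eq:below}
\RR_\HH\text{ bounded on }\LL^p_\nu\iff\Lm{p,\nu}\iff(\E_\lambda)\text{ uniformly bounded on }\LL^p_\nu .
\end{equation}
Second, for real $A$, adjoint solutions satisfy Moser's estimate $\operatorname{ess\,sup}_\Delta|h|\lesssim\av h_{2,2\Delta}$; see \cite{CS,AN,Baa25}. Therefore
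\begin{equation}\label{eq:real}
\text{for real $A$ and $1\le p<\infty$,}\qquad\Lm{p,\nu}\iff\nu\in A_p(\mu).
\end{equation}

\subsection{Proof of (1) in both theorems}
Let $\mathcal I$ be the set of $p\in(1,\infty)$ for which $\RR_\HH$ is bounded on $\LL^p_{\mu_p}$. It contains $2$. It is an interval, by the Riesz--Thorin theorem for $\omega^{1/2}\RR_\HH\omega^{-1/2}$. It is open, by Theorem~\ref{thm:weights} and Lemma~\ref{lem:open} with $b=\log\omega$.

For $p\in\mathcal I$, the measure $\mu_{p'}$ is locally finite by \eqref{eq:RH}. The equivalence of (a) and (b) now gives $\mathcal I=(q_-(\HH),q_+(\HH))$, and \eqref{eq:below} gives $\inf\mathcal I=p_-(\HH)$. The proof for $\mu$ is the same, with $b=0$.\qed

\subsection{Proof of (2) in both theorems}
We may assume $p<2$. By (1) and \eqref{eq:below}, $p_-(\HH)<p$ is equivalent to $\Lm{p,\mu_p}$. Put $q=p'$. By duality and \eqref{eq:RH}, this condition says that $\omega\in RH_{q/2}$ and that $\av h_{q,\mu_q,\Delta}\lesssim\av h_{2,2\Delta}$ for adjoint solutions.

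Suppose that $\omega\in RH_{q/2}$, and take $\sigma=\omega^{q/2}$. By \eqref{eq:mup}, the quotient in \eqref{eq:balance} is comparable to $r^{n+2-nq/2}$ for a cube of radius $r$. The exponent is nonnegative exactly when $p\ge2_\star$, and then Lemma~\ref{lem:local}(ii) applies.

Similarly, $\Lm{p,\mu}$ says that $\av h_{q,\Delta}\lesssim\av h_{2,2\Delta}$. The weight $\sigma=\omega$ satisfies \eqref{eq:balance} for $q=2+4/d$, which is the conjugate exponent of $2-\frac4{d+4}$. The statements for real $A$ follow from \eqref{eq:real}.\qed

\subsection{Proof of (3) in both theorems}
Necessity comes from the following result, which involves only the spatial component.

\begin{prop}\label{prop:weak}
Let $1\le p<\infty$ and $\nu,\rho\in A_\infty(\mu)$. Suppose that $\av{\RR_xf}_{3/4,\rho,8\Delta}\lesssim\av f_{p,\nu,\Delta}$ for all cubes $\Delta$ and all $f\in\LL^2$ supported in $\Delta$. Then $\Lm{p,\nu}$ holds.
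\end{prop}
\begin{proof}
On $[-1,1]$ we have $|s|^{1/2}=\sum_{k\in\mathbb Z}c_ke^{i\pi ks}$ with $|c_k|\lesssim(1+|k|)^{-3/2}$. Let $\ell=128r^2$ be the length of the time interval of $8\Delta$, and let $e_k(t)=e^{i\pi kt/\ell}$. Insert the expansion of $|t-s|^{1/2}$ in the definition of $G_{1/2}$, and use \eqref{eq:half}. This gives
\[
\nabla Gf=\sqrt{\pi\ell}\,\sum_kc_k\,e_k\,\RR_x(\bar e_kf)\qquad\text{in }\LL^2(8\Delta).
\]
Since $\sum|c_k|^{3/4}<\infty$, we get $\av{\nabla Gf}_{3/4,\rho,8\Delta}\lesssim r\av f_{p,\nu,\Delta}$. As $\rho\in A_\infty(\mu)$, the left-hand side controls $\av{\nabla Gf}_{\delta,8\Delta}$ for some $\delta>0$. The last part of Lemma~\ref{lem:green}, with $v=Gf$, gives $\Lm{p,\nu}$.
\end{proof}

Let $1\le p\le2$, and suppose that $\omega^{1/2}\RR_x$ is bounded from $\LL^p_{\mu_p}$ to $\LL^{p,\infty}(\mathrm dz)$. By Kolmogorov's inequality and \eqref{eq:mup}, Proposition~\ref{prop:weak} applies with $\nu=\mu_p$ and $\rho=\mu_{3/4}$. If instead $\RR_x$ is of weak type $(p,p)$ for $\mu$, it applies with $\nu=\rho=\mu$. For $p>1$, \eqref{eq:below} then gives the strong bound for $\RR_\HH$. Together with (1), this proves all claims for $p>1$.

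By \eqref{eq:mup}, $\Lm{1,\mu_1}$ is the same as \eqref{eq:sup}. For real $A$, \eqref{eq:real} and \eqref{eq:RH} show that it is equivalent to $\omega\in RH_\infty$, and that $\Lm{1,\mu}$ always holds. It remains to derive the weak $(1,1)$ bounds for $\RR_\HH$ from these conditions.

For $\mu$, let $\Delta_i$ be the maximal dyadic cubes with $\av f_{1,\Delta_i}>\alpha$. Apply Lemma~\ref{lem:CZ} with $b_i=f\one_{\Delta_i}$ and $g=f-\sum b_i$.

For $\mu_1$, take instead the maximal dyadic cubes with $\av{\omega^{1/2}f}_{1,\mathrm dz,\Delta_i}>\alpha$, and define $b_i$ and $g$ in the same way. Then
\[
\alpha^{-2}\|g\|_2^2+\sum|\Delta_i|\lesssim\alpha^{-1}\|f\|_{1,\mu_1}.
\]
By \eqref{eq:mup}, the numbers $\beta_i=\av{b_i}_{1,\mu_1,\Delta_i}$ satisfy
\[
\beta_i\,\mu(\Delta_i)^{1/2}\lesssim\alpha|\Delta_i|^{1/2},\qquad\beta_i\,\mu_1(\Delta_i)\lesssim\alpha|\Delta_i| .
\]
Decompose $f$ as in the proof of Lemma~\ref{lem:CZ}. Run \eqref{eq:dual} for the functions $\omega^{1/2}\Phi_{r_i}b_i$ in $\LL^2(\mathrm dz)$. The first inequality then gives $\|\sum\Phi_{r_i}b_i\|_2^2\lesssim\alpha^2\sum|\Delta_i|$. The second inequality and Lemma~\ref{lem:mol}(iii), with $\rho=\mu_1$, give
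\[
\int_{(8\Delta_i)^c}\omega^{1/2}|\D K_{r_i}b_i|\dd z\lesssim\alpha|\Delta_i|.
\]
By Chebyshev's inequality, $|\{\omega^{1/2}|\RR_\HH f|>\alpha\}|\lesssim\alpha^{-1}\|f\|_{1,\mu_1}$.\qed

\subsection{Proof of (4) in both theorems}
The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:sing}
Let $\omega=|x|^\beta$ with $0\le\beta<n$. Let $d=n+\beta$ and $0<\kappa<d/4$. There are a bounded scalar coefficient $a_0$ with $\inf\Re a_0>0$ and a solution $u$ of $\partial_tu=\dw(a_0\nabla u)$ in $\{t<0\}$ such that
\[
|u|\simeq(|x|^2+|t|)^{-\kappa},\qquad|\nabla u|\lesssim(|x|^2+|t|)^{-\kappa-1/2}.
\]
The second bound is two-sided where $|x|^2\ge C|t|$.
\end{lem}

Put $a_0=1$ for $t\ge0$, and let $\Delta$ be the cube of radius $1$ centered at the origin. Let $\eta$ be a cutoff that equals $1$ on $2\Delta$ and is supported in $3\Delta$. For $t<0$ we have $\HH(\eta u)=f-\dw F$, where $f$ and $F$ are bounded and supported in $3\Delta\setminus2\Delta$. Extend them by zero to $t\ge0$. Let $v$ be the energy solution of $\HH v=f-\dw F$ that vanishes for $t<-9$.

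Then $v$ is a solution in $2\Delta$, and $v=\eta u$ for $t<0$ by uniqueness. Thus $v\notin\LL^q_\mu(\Delta)$ if $2\kappa q\ge d+2$, and $\nabla v\notin\LL^q_\mu(\Delta)$ if $(2\kappa+1)q\ge d+2$. Taking $\kappa$ close to $d/4$, we can arrange that
\begin{equation}\label{eq:bad}
\nabla v\notin\LL^p_\mu(\Delta)\quad\text{if }p>2,\qquad v\notin\LL^{p'}_\mu(\Delta)\quad\text{if }p<2-\tfrac4{d+4}.
\end{equation}
In the first case $\Lp{p,\mu}$ fails. In the second, $\Lm{p,\mu}$ fails for the coefficient $\overline{a_0(x,-t)}$, for which $v(x,-t)$ is an adjoint solution. By Theorem~\ref{thm:weights}, this proves Theorem~\ref{thm:ambient}(4). Its last assertion follows by letting $\beta\to n$.

Now let $\omega\in A_2$ be arbitrary and $p\notin[2_\star,2]$. Take $a_0,f,F,v$ from the case $\beta=0$. Let $x_0$ be a Lebesgue point of both $\omega$ and $\omega^{-1}$. Put $r_k=2^{-k}$ and $\omega_k(x)=\omega(x_0+r_kx)/\omega(x_0)$. Then $\omega_k^{\pm1/2}\to1$ in $\LL^2_{\mathrm{loc}}(\mathrm dx)$. Define
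\[
a(x,t)=a_0\Big(\frac{x-x_0}{r_k},\frac{t-20k}{r_k^2}\Big)\quad\text{if }|t-20k|<10r_k^2\text{ for some }k\ge1,
\]
and $a=1$ elsewhere. Take $A=\omega a\,\mathrm{Id}$ if $p>2$, and $A=\omega\,\overline{a(x,-t)}\,\mathrm{Id}$ if $p<2_\star$.

Define $v_k$ as we defined $v$, with the same $a_0,f,F$ but with the weight $\omega_k$. By the energy estimate, $\omega_k^{1/2}(v_k,\nabla v_k)$ is bounded in $\LL^2(\R^n\times(-10,10),\mathrm dz)$. Let $(\tilde v,V)$ be a weak limit along a subsequence. Since $\omega_k^{\pm1/2}\to1$, both $(v_k,\nabla v_k)$ and $\omega_k(v_k,\nabla v_k)$ converge to $(\tilde v,V)$ weakly in $\LL^1_{\mathrm{loc}}$. Hence $V=\nabla\tilde v$, and $\tilde v$ solves the unweighted Cauchy problem. So $\tilde v=v$.

Suppose that $\RR_\HH$ were bounded on $\LL^p_{\mu_p}$. Apply (d) on the cube of radius $r_k$ centered at $(x_0,20k)$, or at $(x_0,-20k)$ if $p<2_\star$, and rescale. By \eqref{eq:mup} and \eqref{eq:RH}, the sequence $\omega_k^{1/2}\nabla v_k$ would be bounded in $\LL^p(\Delta,\mathrm dz)$ if $p>2$. Likewise, $\omega_k^{1/2}v_k$ would be bounded in $\LL^{p'}(\Delta,\mathrm dz)$ if $p<2_\star$. Either bound passes to the weak limit and contradicts \eqref{eq:bad}.\qed

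\section{Final comments and open questions}\label{s8}

Of the seven questions in \cite[Section 8]{Baa26}, Theorem~\ref{thm:main} answers Questions 1--4 and 6, and Theorem~\ref{thm:ambient} answers Question 7. The following points are not settled here.

\medskip\noindent\textbf{\emph{1- Reverse inequalities.}} We have not determined the full range of $\|\HH^{1/2}u\|_{p,\mu_p}\lesssim\|\D u\|_{p,\mu_p}$. This is Question 5 of \cite{Baa26}.

\medskip\noindent\textbf{\emph{2- The ambient measure for a given weight.}} Theorem~\ref{thm:main}(4) holds for every $\omega$, whereas Theorem~\ref{thm:ambient}(4) concerns power weights. We do not know whether the best doubling exponent of $\omega$ always determines $\sup_A\tilde p_-(\HH)$.

\medskip\noindent\textbf{\emph{3- Weights depending on time.}} Both directions of Theorem~\ref{thm:weights} use the boundedness of $M_t$ on $\LL^p_\nu$. A characterization for arbitrary $w(x,t)$ would have to take into account the singularity of \eqref{eq:kernel} along the time axis.

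\appendix
\section{Proof of Lemma~\ref{lem:sing}}\label{app}

As in \cite{Moo}, we look for a self-similar solution. Let $y=|x|/\sqrt{-t}$, with the Euclidean norm, and put
\[
u=(-t)^{-\kappa}W(y),\qquad a_0=\frac1{c(y)},\qquad W(y)=\exp\int_0^yc(s)\,\xi(s)\,s\dd s,
\]
where $\xi$ is Lipschitz and $c$ is bounded. Then $a_0\nabla u=(-t)^{-\kappa-1}\xi W\,x$ is locally Lipschitz. The equation becomes $d\,\xi+y\xi'+cy^2\xi^2=\kappa+\frac12cy^2\xi$, that is,
\begin{equation}\label{eq:c}
c=\frac{y\xi'+d\,\xi-\kappa}{y^2\,\xi\,(\frac12-\xi)} .
\end{equation}
We choose $\xi$ in three steps and define $c$ by \eqref{eq:c}. We must check that $c$ is bounded and that $\inf\Re c>0$.

\medskip\noindent\textbf{Step 1:} \emph{Near the origin.} Since $\kappa/d<1/4$, there is $y_0>0$ with $\kappa/d+y_0^2<1/4$. On $[0,y_0]$ let $\xi=\kappa/d+y^2$. Then $c=(d+2)/(\xi(\frac12-\xi))$ lies between two positive constants.

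\medskip\noindent\textbf{Step 2:} \emph{A half turn.} Write $\xi=\frac12e^\zeta/(1+e^\zeta)$. Since $0<\xi(y_0)<1/4$, this value corresponds to a real $\zeta_0<0$. Let $y_1=y_0+\delta$, and let $\zeta$ move affinely from $\zeta_0$ to $\zeta_0/2+i\pi$ on $[y_0,y_1]$. Since $\xi'=2\xi(\frac12-\xi)\zeta'$, we have
\[
c=\frac{2\zeta'}y+\frac{d\,\xi-\kappa}{y^2\xi(\frac12-\xi)} .
\]
The path of $\xi$ does not depend on $\delta$, is bounded, and avoids $0$ and $\frac12$. So the last term is bounded uniformly in $\delta$. On the other hand, $\Re\zeta'=|\zeta_0|/(2\delta)$. We fix $\delta$ so small that $\Re c\ge1$. Note that $\xi(y_1)$ is real and negative.

\medskip\noindent\textbf{Step 3:} \emph{The tail.} Let $B=-y_1\xi(y_1)>0$. For $y\ge y_1$ define $\xi$ by
\[
y\xi=-\frac B{1+\frac\kappa{2B}(y-y_1)} .
\]
Then $0<(y\xi)'\le\kappa/2$. The numerator in \eqref{eq:c} equals $(y\xi)'+(d-1)\xi-\kappa$. It is at most $-\kappa/2$, and it is $-\kappa+O(y^{-2})$. The denominator is negative and has a negative limit at infinity. Thus $c$ again lies between two positive constants. Finally,
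\[
\frac{W'}W=cy\xi=\frac{-\kappa+O(y^{-2})}{y(\frac12-\xi)}=-\frac{2\kappa}y+O(y^{-3}).
\]
Hence $|W|\simeq(1+y)^{-2\kappa}$ and $|W'|\lesssim(1+y)^{-2\kappa-1}$, with equivalence for large $y$. These are the required bounds.\qed

\end{document}
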